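\documentclass[12pt]{amsart}
\usepackage{amssymb}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\spec}{I^{*sp}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}
\title{A sharp uniform bound for special tight closure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{13A35}
\begin{abstract}
We bound the special tight closure of every ideal in terms of the multiplicity of the ring. The bound is sharp, and its analogue for Frobenius powers is false.
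\end{abstract}
\maketitle

\section{Introduction}

The elements that tight closure adds to an ideal $I$ can often be chosen to lie deeper in the ring than $I$ does. For homogeneous ideals in normal graded rings, K.~E.~Smith \cite{Sm} measured this by degrees. Vraciu \cite{V} introduced the special tight closure $\spec$ in order to treat arbitrary ideals. Huneke and Vraciu \cite{HV} then proved that $I^*=I+\spec$ in every excellent normal local ring $(R,\m)$ of characteristic $p$ with perfect residue field. Epstein \cite{E1} relaxed the normality assumption and showed that perfectness cannot be dropped. For an arbitrary residue field he obtained a decomposition after taking a Frobenius power that depends on $I$.

These theorems do not say how deep the new elements are. An element $u\in\spec$ satisfies $u^n\in\overline{\m I^n}$ for some $n$ (see \cite[Section 5]{E2}), but the proofs give an $n$ that varies with $I$. We show that one can always take $n$ to be the multiplicity $e$ of $R$. In fact
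$$(\spec)^e\subseteq \m I(I^*)^{e-1},$$
and every element of $I^*$ is congruent modulo $I$ to a root of an equation of Eisenstein type of degree $e$. For an arbitrary residue field we prove that
$$f^q\in I^{[q]}+\m^{\lfloor q/e\rfloor}(I,f)^q$$
for all $f\in I^*$ and all powers $q$ of $p$. As applications, we sharpen the order bounds of \cite{Sm} and \cite{HV} and obtain a version in characteristic zero.

The exponent $e$ cannot be lowered. One might still hope to use Frobenius powers in place of ordinary powers, that is, to choose the number $q_0$ in Definition~\ref{def} independently of $I$. This is possible in graded rings. In Section 4 we show that it fails in general, in every positive characteristic, already for a normal hypersurface of dimension two.

Uniform bounds on the degree of integral dependence of elements of $I^*$ go back to Huneke \cite{Hu}, whose bound is the number of generators of a strong test ideal; see also \cite{EI}. Our method is closer to the Cayley--Hamilton argument with which Vasconcelos \cite{Va} bounded reduction numbers. We replace the characteristic polynomial by a product over conjugates.

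We now fix notation and state the results that will be quoted. Unless otherwise stated, $R$ is Noetherian of prime characteristic $p$. The letters $q$ and $Q$, with or without decorations, denote powers of $p$, and $R^0$ is the complement of the union of the minimal primes.

\begin{definition}\label{def}
Let $I$ be an ideal of a local ring $(R,\m)$. Its \emph{special tight closure} $\spec$ consists of the $u\in R$ such that $u^{q_0}\in(\m I^{[q_0]})^*$ for some $q_0$. This condition means that there is $c\in R^0$ with $cu^q\in\m^{[q/q_0]}I^{[q]}$ for all $q\gg0$.
\end{definition}

One may always enlarge $q_0$. Hence $\spec$ is an ideal with $\m I\subseteq\spec\subseteq I^*$, and $u\in\spec$ if and only if $u^q\in(I^{[q]})^{*sp}$. Membership in $I^*$ and in $\spec$ is preserved by flat local maps and by reduction modulo a minimal prime.

A local ring $R$ is \emph{unmixed} if $\dim\widehat R/P=\dim R$ for every associated prime $P$ of $\widehat R$. Excellent local domains are unmixed. A local domain is \emph{geometrically unibranch} if its normalization is local and the extension of residue fields is purely inseparable.

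\begin{prop}[{\cite[Theorem 4.5 and Lemma 4.4]{E1}}]\label{known}\
\begin{enumerate}
\item If $I$ is an ideal of an excellent normal local ring and $f\in I^*$, then $f^{q'}\in I^{[q']}+(I^{[q']})^{*sp}$ for some $q'$.
\item If $R\subseteq S$ is a module-finite extension of local rings, then $(IS)^{*sp}\cap R=\spec$ for every ideal $I$ of $R$.
\end{enumerate}
\end{prop}

For a domain $A$, let $A^+$ be its integral closure in an algebraic closure of its fraction field.

\begin{prop}[Hochster--Huneke \cite{HH1}]\label{flat}
If $A$ is a complete regular local ring of characteristic $p$, then $A^+$ is flat over $A$.
\end{prop}

\section{Main result}

\begin{theorem}\label{main}
Let $(R,\m,k)$ be an excellent local domain of characteristic $p$ and multiplicity $e$. Assume that $R$ is normal, or more generally geometrically unibranch. Let $I$ be any ideal.
\begin{enumerate}
\item If $k$ is perfect, then $I^*=I+\spec$ and
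$$(\spec)^e\subseteq\m I(I^*)^{e-1}\subseteq(\m I^e)^*.$$
Moreover, every $u\in\spec$ satisfies an equation
\begin{equation}\label{eis}
u^e+a_1u^{e-1}+\dots+a_e=0\qquad\text{with } a_j\in\m I^j .
\end{equation}
\item For arbitrary $k$, every $f\in I^*$ satisfies
$$f^q\in I^{[q]}+\m^{\lfloor q/e\rfloor}(I,f)^q\qquad\text{for all }q.$$
\end{enumerate}
\end{theorem}

The equality $I^*=I+\spec$ is the theorem of \cite{HV}, as extended in \cite{E1}. The new assertions are those involving $e$. We prepare for the proof with two lemmas and a proposition.

\begin{lemma}\label{base}
Let $(R,\m,k)$ be unmixed of multiplicity $e$. There is a flat local map $R\to R'$ such that $R'$ is complete and unmixed of multiplicity $e$, with maximal ideal $\m R'$ and residue field $\bar k$. The ring $R'$ is finite and torsion-free of rank $e$ over a subring $A=\bar k[[x_1,\dots,x_d]]$ whose maximal ideal $\m_A$ generates a reduction of $\m R'$.
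\end{lemma}

\begin{proof}
The completion $\widehat R$ is finite over a power series subring $k[[y]]=k[[y_1,\dots,y_d]]$. Since $R$ is unmixed, $\widehat R$ is torsion-free over this subring, and so it embeds in a finite free module. Put $R'=\widehat R\otimes_{k[[y]]}\bar k[[y]]$. This is a complete local ring, flat over $R$, with $R'/\m R'=\bar k$. It therefore has the same Hilbert function as $R$. It is unmixed because it embeds in a finite free $\bar k[[y]]$-module.

Let $x_1,\dots,x_d$ generate a minimal reduction of $\m R'$. Then $R'$ is finite and torsion-free over $A$. Its rank is the multiplicity of $(x_1,\dots,x_d)R'$, which is $e$.
\end{proof}

\begin{lemma}\label{conj}
Let $A$ be a complete regular local ring of characteristic $p$, and let $R$ be a finite $A$-algebra that is torsion-free of rank $e$. There are $A$-algebra maps $\sigma_1,\dots,\sigma_e\colon R\to A^+$, not necessarily distinct, whose kernels are minimal primes, and such that the ideals
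$$D_j=\ker\bigl(A^+\otimes_AR\to A^+,\ b\otimes r\mapsto b\,\sigma_j(r)\bigr)$$
satisfy $D_1\cdots D_e=0$.
\end{lemma}

\begin{proof}
The fraction field $\overline K$ of $A^+$ is algebraically closed, and $\Lambda=\overline K\otimes_AR$ is a $\overline K$-algebra of dimension $e$. A composition series of the $\Lambda$-module $\Lambda$ therefore has $e$ factors $\Lambda/M_j=\overline K$, where the $M_j$ are maximal ideals, and $M_1\cdots M_e=0$.

Let $\sigma_j$ be the map $R\to\Lambda/M_j$. Its image is integral over $A$, so it lies in $A^+$. Its kernel meets $A$ in $0$, so it is a minimal prime. Since $R$ embeds in $A^e$, Proposition~\ref{flat} shows that $A^+\otimes_AR$ embeds in $(A^+)^e$. Hence $A^+\otimes_AR\to\Lambda$ is injective. This map takes $D_j$ into $M_j$, and the lemma follows.
\end{proof}

The following estimate is the main step. It requires neither excellence nor any condition on the residue field.

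\begin{prop}\label{key}
Let $(R,\m)$ be an unmixed local ring of characteristic $p$ and multiplicity $e$. Let $I$ and $N$ be ideals, and put $J=I+N$.
\begin{enumerate}
\item If $N\subseteq I^*$, then $J^e=IJ^{e-1}$.
\item If $N\subseteq\spec$, then $N^e\subseteq\m J^e=\m IJ^{e-1}$.
\end{enumerate}
\end{prop}

\begin{proof}
The hypotheses pass to the ring $R'$ of Lemma~\ref{base}, and the conclusions descend from it by faithful flatness. So we assume $R=R'$, and write $k$ for its residue field. Take $A$ and $\sigma_1,\dots,\sigma_e$ as in the two lemmas. Extend the $\m_A$-adic valuation of $A$ to a real valuation $w$ of the fraction field of $A^+$. Then $w\ge0$ on $A^+$ and $w\ge1$ on $\m_AA^+$. Since $\m$ is integral over $\m_AR$, we also have $w\ge1$ on each $\sigma_j(\m)$.

Let $I=(f_1,\dots,f_n)$ and $u_1,\dots,u_e\in N$. There is $c\in R^0$ such that for every $q\gg0$ we can write
$$cu_j^q=\sum_{i=1}^n a_{ji}f_i^q\qquad(1\le j\le e),$$
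with $a_{ji}\in R$ depending on $q$. In case (2) we can take $a_{ji}\in\m^{[q/q_0]}$ with $q_0$ fixed. Applying $\sigma_j$ to the $j$th equation and taking $q$th roots, we see that
$$\sigma_j(c)^{1/q}\otimes u_j-\sum_i\sigma_j(a_{ji})^{1/q}\otimes f_i\ \in\ D_j .$$
By Lemma~\ref{conj}, the product of these $e$ elements is zero. Expanding the product gives
\begin{equation}\label{rel}
\gamma^{1/q}\otimes u_1\cdots u_e+\sum_\nu b_\nu\otimes h_\nu=0
\end{equation}
in $A^+\otimes_AR$. Here $\gamma=\prod_j\sigma_j(c)$ is nonzero and independent of $q$, each $h_\nu$ lies in $IJ^{e-1}$, and each $b_\nu$ is a multiple in $A^+$ of some $\sigma_j(a_{ji})^{1/q}$.

Since $A^+$ is flat, \eqref{rel} already holds in $A^+\otimes_AJ^e$. Suppose that $\lambda\colon J^e\to k$ is an $R$-linear map with $\lambda(u_1\cdots u_e)=1$. Applying $1\otimes\lambda$ to \eqref{rel}, we obtain
\begin{equation}\label{rel2}
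\gamma^{1/q}+\sum_\nu\lambda(h_\nu)\,b_\nu\ \in\ \m_AA^+ .
\end{equation}

(1) If $u_1\cdots u_e\notin IJ^{e-1}+\m J^e$, then there is such a $\lambda$ vanishing on $IJ^{e-1}$. Now \eqref{rel2} gives $w(\gamma)/q\ge1$ for all $q\gg0$, which is impossible. Hence
$$J^e=N^e+IJ^{e-1}\subseteq IJ^{e-1}+\m J^e,$$
and Nakayama's lemma applies.

(2) If $u_1\cdots u_e\notin\m J^e$, then there is again such a $\lambda$. In this case $w(b_\nu)\ge1/q_0$ for every $\nu$. So \eqref{rel2} gives $w(\gamma)/q\ge1/q_0$ for all $q\gg0$, which is impossible. Hence $N^e\subseteq\m J^e$. The equality $\m J^e=\m IJ^{e-1}$ follows from (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $I=(f_1,\dots,f_n)$ and $f\in I^*$. The normalization $(S,\n)$ of $R$ is an excellent normal local ring, finite over $R$, and $f\in(IS)^*$. By Proposition~\ref{known}(1) there are $q'$ and $s_i\in S$ with
$$f^{q'}-\sum_i s_if_i^{q'}\in(I^{[q']}S)^{*sp}.$$
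The field $S/\n$ is purely inseparable over $k$. After taking a further Frobenius power, we may therefore assume that $s_i\equiv r_i\pmod{\n}$ with $r_i\in R$. Since $\n I^{[q']}\subseteq(I^{[q']}S)^{*sp}$, Proposition~\ref{known}(2) gives
$$f^{q'}-\sum_i r_if_i^{q'}\in(I^{[q']})^{*sp}.$$

Let $T=R$ if $k$ is perfect, and otherwise let $T$ be the ring $R'$ of Lemma~\ref{base}. Choose $t_i\in T$ with $t_i^{q'}\equiv r_i\pmod{\m T}$, and put $g=\sum t_if_i$ and $u=f-g$. Then $u^{q'}\in(I^{[q']}T)^{*sp}$, so $u\in(IT)^{*sp}$.

If $k$ is perfect, this shows that $I^*=I+\spec$. Proposition~\ref{key}(2) with $N=\spec$ gives the first inclusion in (1). The second holds because a product of tight closures lies in the tight closure of the product. For any $z\in\spec$, the same proposition with $N=(z)$ gives
$$z^e\in\m I(I,z)^{e-1}=\sum_{j=1}^e\m I^jz^{e-j},$$
which is an equation of the form \eqref{eis}.

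For arbitrary $k$, apply Proposition~\ref{key}(2) in $T$ with $N=uT$. Since $(I,u)T=(I,f)T$, we get $u^e\in\m(I,f)^eT$. Therefore
$$f^q=g^q+u^q\in\bigl(I^{[q]}+\m^{\lfloor q/e\rfloor}(I,f)^q\bigr)T,$$
and (2) follows by faithful flatness.
\end{proof}

\begin{obs}
Conclusion (2) of Theorem~\ref{main} characterizes the geometrically unibranch rings among excellent local domains. Suppose that it holds, and let $s=f/h$ lie in the normalization $S$, with $f,h\in R$. Then $f\in hS\cap R\subseteq(h)^*$. Dividing (2) by $h^q$ gives $s^q\in R+\m S$ for $q\ge e$. Thus every element of $S/\m S$ has its $q$th power in $k$. It follows that $S$ is local, with residue field purely inseparable over $k$.
\end{obs}

\begin{obs}
Proposition~\ref{key} has a version for every local ring of characteristic $p$. Choose minimal primes $P_1,\dots,P_s$ of $\widehat R$, with repetitions allowed, whose product is zero. Let $e_i$ be the multiplicity of $\widehat R/P_i$. Then the proposition holds with $\sum e_i$ in place of $e$.

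To see this, we may assume that $R$ is complete. Given $z_i\in N^{e_i}$, the proposition for $R/P_i$ provides $z_i'$ with $z_i-z_i'\in P_i$, where $z_i'\in IJ^{e_i-1}$ in case (1) and $z_i'\in\m J^{e_i}$ in case (2). Now expand the equation $\prod_i(z_i-z_i')=0$.
\end{obs}

\section{Applications}

Equation \eqref{eis} shows that
$$v(\spec)\ \ge\ v(I)+\frac{v(\m)}{e}$$
for every valuation $v\colon R\to[0,\infty]$. We first give the corresponding statement for filtrations. The case $r=1$ is \cite[Theorem 3.1]{HV}.

\begin{theorem}\label{filt}
Let $R$ be as in Theorem~\ref{main}, with perfect residue field. Let $R=F_0\supseteq F_1\supseteq\cdots$ be ideals such that $F_iF_j\subseteq F_{i+j}$ and $\bigoplus F_i/F_{i+1}$ is reduced. Suppose that $\m\subseteq F_r$ with $r\ge1$. If $I\subseteq F_n$, then
$$I^*\subseteq I+F_{n+\lceil r/e\rceil}.$$
In particular, all ideals between $F_{n+\lceil r/e\rceil}$ and $F_n$ are tightly closed.
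\end{theorem}

\begin{proof}
It is enough to show that $\spec\subseteq F_{n+\lceil r/e\rceil}$. Otherwise some $u\in\spec$ lies in $F_s\setminus F_{s+1}$ with $s<n+r/e$. Then $j(s-n)<r$ for $1\le j\le e$. So the terms of \eqref{eis} satisfy
$$a_ju^{e-j}\in F_{r+jn+(e-j)s}\subseteq F_{es+1}.$$
Hence $u^e\in F_{es+1}$, and the class of $u$ in $F_s/F_{s+1}$ is a nonzero nilpotent. This is a contradiction.
\end{proof}

Consider a normal graded domain, finitely generated over a perfect field by forms of degree at least $r\ge1$, whose local ring at the vertex has multiplicity $e$. If $I$ is generated by forms of degree at least $\delta$, then Theorem~\ref{filt} shows that a form in $I^*\setminus I$ has degree at least $\delta+\lceil r/e\rceil$. The bound in \cite[Theorem 2.2]{Sm} is $\delta+1$. For $z^2+x^5+y^7=0$, with $x,y,z$ of degrees $14,10,35$, we obtain $\delta+5$.

For isolated singularities, no closure is needed on the right side of our bound. By \cite[Theorem 6.1]{HH2}, these rings satisfy the hypothesis of the next corollary for some $t$.

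\begin{corollary}\label{isol}
Let $R$ be as in Theorem~\ref{main}. Suppose that $\m^t\mathfrak a^*\subseteq\mathfrak a$ for all ideals $\mathfrak a$, and put $n=e(t+1)$. Then $(\spec)^n\subseteq\m I^n$ for every ideal $I$.
\end{corollary}

\begin{proof}
By Proposition~\ref{key},
$$(\spec)^n\subseteq\m^{t+1}(I^*)^n\subseteq\m^{t+1}(I^n)^*\subseteq\m I^n.\qedhere$$
\end{proof}

Since the degree of \eqref{eis} does not involve $p$, the equation also holds for tight closure defined by reduction to characteristic $p$ \cite[Chapter 2]{HH3}.

\begin{corollary}
Let $S$ be a normal affine domain over an algebraically closed field $K$ of characteristic zero. Let $\m$ be a maximal ideal, and let $e$ be the multiplicity of $S_\m$. If $I$ is an ideal of $S$ and $f\in I^*$, then there is $g\in I$ such that $u=f-g$ satisfies an equation \eqref{eis} in $S_\m$.
\end{corollary}

\begin{proof}
Let $I=(f_1,\dots,f_n)$ and $J=(I,f)$. Choose models over a finitely generated subring $D\subseteq K$, with $S_D/\m_D=D$. After enlarging and localizing $D$, we may assume that every closed fiber $S_\kappa$ is normal and that $f\in I_\kappa^*$. By generic freeness, we may also assume that $\gr_{\m_D}S_D$, $S_D/J_D^e$ and $W=J_D^e/\m_DJ_D^e$ are free over $D$. Then $S_\kappa$ has multiplicity $e$ at $\m_\kappa$, and $W\otimes_D\kappa=J_\kappa^e/\m_\kappa J_\kappa^e$.

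The vanishing of the class of $(f-\sum\alpha_if_i)^e$ in $W$ defines a closed subscheme $Z\subseteq\mathbb A^n_D$, with coordinates $\alpha_1,\dots,\alpha_n$. The fields $\kappa$ are finite, so by Theorem~\ref{main}(1) every closed fiber of $Z$ is nonempty. By Chevalley's theorem the generic fiber is nonempty, and hence $Z$ has a $K$-point $\alpha$. For $u=f-\sum\alpha_if_i$ we then have
$$u^e\in\m J^e=\m u^e+\m I(I,u)^{e-1}.$$
Dividing by a unit of $S_\m$ gives \eqref{eis}.
\end{proof}

\section{Examples}

The exponent in Theorem~\ref{main}(1) is optimal for normal rings of every multiplicity $e\ge2$, every dimension at least two, and every positive characteristic.

\begin{example}
Let $k$ be perfect, let $e\ge2$, and let $b\ge e(e+1)$ be prime to $p$. Put
$$R=k[[x,y,z]]/(z^e-x^{e+1}-y^b),\qquad I=(x,y).$$
The multiplicity of $R$ is $e$. One of $e$ and $e+1$ is prime to $p$, so the Jacobian criterion shows that the singularity is isolated. Hence $R$ is normal.

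Let $m=\lfloor q/e\rfloor$. Then $z^q$ is a multiple of $(x^{e+1}+y^b)^m$. If a term $x^{(e+1)(m-j)}y^{bj}$ of this power has $bj<q$, then $(e+1)j<q/e$, and so $(e+1)(m-j)>q-e-1$. Thus $x^{e+1}z^q\in I^{[q]}$ for all $q$, and $z\in I^*$.

Now map $R$ to $k[[t]]$ by $(x,y,z)\mapsto(t^e,0,t^{e+1})$. Both $\m$ and $I$ extend to $(t^e)$. The image of any $g\in I$ has no term in $t^{e+1}$, so the image of $z-g$ has order at most $e+1$. Consequently
$$(z-g)^n\in\overline{\m^sI^n}\quad\text{implies}\quad n\ge se .$$
So $e$ cannot be lowered, even up to integral closure. For higher dimensions, adjoin power series variables and send them to $0$.
\end{example}

We turn to the question whether the number $q_0$ of Definition~\ref{def} can be bounded in terms of $R$ alone.

\begin{obs}
It can be bounded if $R$ is the local ring at the vertex of an $\mathbb N$-graded domain $S$, finitely generated over the field $S_0$ (compare \cite{V}). Let $q_1$ be at least the sum of the degrees of a set of homogeneous algebra generators. Then $S_{\ge q}\subseteq\m^{[q/q_1]}$ for $q\ge q_1$.

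Let $u\in\spec$ and $I=(f_1,\dots,f_n)$. We may assume that $u$ and the $f_i$ lie in $S$. Clearing denominators, we have $c(s_qu)^q=\sum a_if_i^q$ for $q\gg0$, where $0\ne c\in S$ is fixed, $s_q\in S\setminus S_+$, and $a_i\in S_+^{[q/q_0]}$. Let $c'$ be the initial form of $c$, and keep only the components of degree congruent to $\deg c'$ modulo $q$. For $q\gg0$ this replaces $c$ by $c'$ and each $a_i$ by an element of $S_{\ge q}$. Hence $u^{q_1}\in(\m I^{[q_1]})^*$.
\end{obs}

Without a grading the answer is negative, even for rings to which Corollary~\ref{isol} applies.

\begin{theorem}\label{counter}
Let $k$ be algebraically closed of characteristic $p$, and let $n\ge5$ be prime to $p$. Let $R$ be the local ring at the origin of the surface
$$z^n=x^n+y^n+x^3y^{n-2}.$$
Then $R$ is normal. For every $q_0$ there are an $\m$-primary ideal $I$ and an element $f\in I^*$ such that
$$(f-g)^{q_0}\notin(\m I^{[q_0]})^*\qquad\text{for all }g\in I.$$
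\end{theorem}

Put $H=x^n+y^n-z^n$ and $G=x^3y^{n-2}$. The ring $\gr_\m R=S=k[x,y,z]/(H)$ is a normal domain. Hence $R$ is normal, and the $\m$-adic order is a valuation $v$ of its fraction field $K$. We extend $v$ to the fields $K^{1/Q}$.

Let $Y$ be the blowup of $\m$. Its exceptional divisor is the smooth plane curve $E=\operatorname{Proj}S$. So $Y$ is regular, $\Omega_Y=\Omega_{Y/k}$ is locally free of rank two, and $v=\operatorname{ord}_E$. The line bundle $L=\OO_Y(-E)|_E=\OO_E(1)$ has degree $n$, and $\Omega_E\cong L^{n-3}$. With $\VV=\Omega_Y|_E\otimes L^{-1}$, the conormal sequence becomes
\begin{equation}\label{con}
0\longrightarrow\OO_E\longrightarrow\VV\longrightarrow L^{n-4}\longrightarrow0 .
\end{equation}
A superscript $(q)$ will denote pullback by the $q$th power map.

The proof uses two lemmas. The first follows the familiar passage from nonsplitting to positivity on curves; see \cite{Ha}, and \cite{Br} for its use in tight closure theory.

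\begin{lemma}\label{pos}
For some $q_1$, the bundle $\VV^{(q_1)}$ is an extension of two line bundles of positive degree.
\end{lemma}

\begin{proof}
We first show that no Frobenius pullback of \eqref{con} splits. The blowup of $\mathbb A^3$ at the origin is the total space of $\OO_{\PP^2}(-1)$. Its tangent bundle along the zero section is therefore $T_{\PP^2}\oplus\OO_{\PP^2}(-1)$. In a standard chart with fiber coordinate $t$, the equation of $Y$ is $H+tG=0$, with $H$ and $G$ dehomogenized. Thus
$$\VV^\vee=\ker\Bigl(T_{\PP^2}(1)|_E\oplus\OO_E\xrightarrow{\ (dH,\,G)\ }L^{n+1}\Bigr),$$
and the dual of $\OO_E\to\VV$ is the second projection.

Suppose that the pullback of \eqref{con} by the $q$th power map splits. Then some global section of $(T_{\PP^2}(1)|_E)^{(q)}$ maps to $-G^q$. Enlarging $q$, we may assume that $H^1(E,L^q)=0$. By the Euler sequence, the section then lifts to a triple of forms in $S$ of degree $2q$. Hence
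$$G^q\in(H_x^q,H_y^q,H_z^q)S=(x^{(n-1)q},y^{(n-1)q},z^{(n-1)q})S.$$
Multiplying by $z^q$ and using $z^{nq}=x^{nq}+y^{nq}$, we get
$$x^{3q}y^{(n-2)q}z^q\in(x^{(n-1)q},y^{(n-1)q})S.$$
Since $S$ is free over $k[x,y]$, it follows that $z^q\in(x^{(n-4)q},y^q)\subseteq(x^q,y^q)$. Comparing degrees gives $z^q=(\alpha x+\beta y)^q$ with $\alpha,\beta\in k$. This is impossible in the domain $S$.

The degree of $\VV^{(q)}$ is $qn(n-4)$, which tends to infinity. By Riemann--Roch, $\VV^{(q_1)}\otimes L^{-1}$ has a nonzero section for some $q_1$. So $\VV^{(q_1)}$ has a line subbundle of positive degree, with quotient a line bundle $M$. Consider the composite $\OO_E\to\VV^{(q_1)}\to M$. If it is zero, then $M\cong L^{(n-4)q_1}$. If it is nonzero, then it is not an isomorphism, since otherwise the pullback of \eqref{con} would split. In both cases $\deg M>0$.
\end{proof}

\begin{lemma}\label{rigid}
Put $\delta=1/(nq_1)$. For all $q$ and $Q$, every $R$-linear map $\phi\colon R^{1/q}\to R^{1/Q}$ with $\phi(1)=0$ satisfies
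$$v(\phi(b))\ge(1+\delta)/q\qquad\text{for all }b\in R^{1/q}.$$
\end{lemma}

\begin{proof}
We may assume that $\phi\ne0$, so that $q>1$. Enlarging $Q$, we may also assume that $Q=qQ'$ with $Q'\ge q_1$. The formula $\psi(b)=\phi(b^{1/q})^q$ defines an $R^q$-linear map $R\to R^{1/Q'}$ with $\psi(1)=0$. We must show that $v\ge1+\delta$ on $\psi(R)$. By localization, $\psi$ extends to a $K^q$-linear map $K\to K^{1/Q'}$.

Regard $\OO_Y\otimes_{\OO_Y^q}\OO_Y$ as a coherent $\OO_Y$-module through the left factor, and let $\II$ be the kernel of its multiplication map to $\OO_Y$. The ideal $\II$ is nilpotent, and $\II/\II^2=\Omega_Y$. Hence $\II^j/\II^{j+1}$ is a quotient of $\Sym^j\Omega_Y$.

Define an $\OO_Y$-linear map $\Psi\colon\II\to K^{1/Q'}$ by restricting the map $a\otimes b\mapsto a\psi(b)$. Note that
$$\Psi(1\otimes b-b\otimes1)=\psi(b).$$
Let $s/Q'$, with $s\in\mathbb Z$, be the least value of $v$ on the image under $\Psi$ of the stalk of $\II$ at the generic point of $E$. It suffices to prove that $s/Q'\ge1+\delta$.

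The open set $Y\setminus E$ is the punctured spectrum of $R$, so there $\Psi$ takes values in $\OO_Y^{1/Q'}$. Since $Y$ is normal, it follows that $\Psi(\II)\subseteq\OO_Y(-sE)^{1/Q'}$. Reducing modulo $\OO_Y(-(s+1)E)^{1/Q'}$ gives a nonzero map from $\II$ to the pushforward of $L^s$ under the $Q'$th power map of $Y$.

Let $j\ge1$ be the largest integer for which this map is nonzero on $\II^j$. The restriction to $\II^j$ factors through $\II^j/\II^{j+1}$. By adjunction we obtain a nonzero map $(\Sym^j\Omega_Y)^{(Q')}\to L^s$, and therefore a nonzero map
$$\Sym^j\bigl(\VV^{(Q')}\bigr)\otimes L^{jQ'}\longrightarrow L^s$$
of bundles on $E$. By Lemma~\ref{pos}, the source has a filtration whose quotients are line bundles of degree at least $jQ'/q_1+jQ'n$. One of these quotients has a nonzero map to $L^s$. Hence $sn\ge jQ'(n+1/q_1)$, and so $s/Q'\ge1+\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}]
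Fix $q_0$ and put $q=pq_0$. Since $\delta<1$, we have
$$(1+\delta)/q<1/q_0\le1.$$
Let $c$ be a test element of $R$, which exists by \cite[Theorem 6.1]{HH2}. Choose $Q\ge q$ with $v(c)/Q<\delta/q$.

We build the ideal from a presentation of the $R$-module $R^{1/q}$. Choose generators $m_0=1$, $m_1=x^{1/q}$, $m_2,\dots,m_h$. Let the vectors $(r_{0l},\dots,r_{hl})$, $0\le l\le s$, generate the relations among them, where we may take $s\ge1$. Define
$$\Phi\colon(R^{1/Q})^{h+1}\to(R^{1/Q})^{s+1},\qquad\Phi(\beta)_l=\sum_i\beta_ir_{il}.$$
The kernel of $\Phi$ consists of the vectors $(\phi(m_0),\dots,\phi(m_h))$ with $\phi\colon R^{1/q}\to R^{1/Q}$ an $R$-linear map. By the Artin--Rees lemma there is $C\ge1$ such that
\begin{equation}\label{ar}
\Phi(\beta)\in\m^C(R^{1/Q})^{s+1}\quad\Longrightarrow\quad\beta\in\ker\Phi+\m(R^{1/Q})^{h+1}.
\end{equation}
Put $\xi=x^C$ and $\eta=y^C$, and define
$$f_i=\sum_{l=0}^sr_{il}\,\xi^l\eta^{s-l},\qquad f=f_0,\qquad I=(f_1,\dots,f_h)+(\xi,\eta)^{s+1}.$$
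The ideal $I$ is $\m$-primary. Since $\sum_im_if_i=0$, we have $f^q\in I^{[q]}$, and so $f\in I^*$.

Suppose that $(f-g)^{q_0}\in(\m I^{[q_0]})^*$ for some $g\in I$. Then $c(f-g)^Q\in\m^{[Q/q_0]}I^{[Q]}$. Taking $Q$th roots, we get
$$\sum_{i=0}^h\beta_if_i\in(\xi,\eta)^{s+1}R^{1/Q},$$
where $\beta_0=c^{1/Q}$, and for $i\ge1$ we have $\beta_i=c^{1/Q}g_i+b_i$ with $g_i\in R$, $b_i\in R^{1/Q}$ and $v(b_i)\ge1/q_0$. The left side equals $\sum_l\Phi(\beta)_l\,\xi^l\eta^{s-l}$. Since $\xi,\eta$ is a regular sequence in $R^{1/Q}$, each $\Phi(\beta)_l$ lies in $(\xi,\eta)R^{1/Q}$. By \eqref{ar}, there is an $R$-linear map $\phi\colon R^{1/q}\to R^{1/Q}$ with $\phi(m_i)\equiv\beta_i$ modulo $\m R^{1/Q}$ for all $i$.

The map $\phi'(b)=\phi(b)-\phi(1)b$ from $R^{1/q}$ to $R^{1/Q}$ is $R$-linear and kills $1$. It satisfies
$$\phi'(x^{1/q})=c^{1/Q}(g_1-x^{1/q})+b'\qquad\text{with }v(b')\ge1/q_0 .$$
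Now $v(g_1)$ is an integer or is infinite, so $v(g_1-x^{1/q})\le1/q$. The first summand therefore has value less than $(1+\delta)/q$, which in turn is less than $v(b')$. Hence $v(\phi'(x^{1/q}))<(1+\delta)/q$, contradicting Lemma~\ref{rigid}.
\end{proof}

\end{document}
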